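\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Precalibers and the Milner--Rado paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson and Rinot proved that every infinite successor cardinal $\kappa$ is a precaliber of some poset whose $\omega^{\mathrm{th}}$ power is not $\kappa$-cc. Their proof rests on a theorem of Todorcevic about walks on ordinals. We give a self-contained proof of about a page, which compares order types and uses no walks, clubs or stationary sets. In a separate section, we give short proofs of their three existence theorems for strongly unbounded colorings.
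\end{abstract}
\maketitle

\section{Introduction}

The $\kappa$-Knaster property is preserved by finite products. Lambie-Hanson and L\"ucke \cite{LL} showed that countable products need not preserve it if $\square(\kappa)$ holds, or if $\nu^{\aleph_0}\ge\kappa$ for some $\nu<\kappa$. They asked whether it can be countably productive at an accessible cardinal such as $\aleph_2$. Lambie-Hanson and Rinot \cite{KI} ruled this out at all successor cardinals by means of the following principle.

\begin{defn}[\cite{KI}]
A coloring $c:[\kappa]^2\to\theta$ \emph{witnesses} $\U(\kappa,\mu,\theta,\chi)$ if, whenever $i<\theta$, $\chi'<\chi$, and $\mathcal A\s[\kappa]^{\chi'}$ is a pairwise disjoint family of size $\kappa$, there is $\mathcal B\in[\mathcal A]^\mu$ such that $c>i$ on $a\times b$ for all $a<b$ in $\mathcal B$. The principle holds if it has a witness.
\end{defn}

\subsection{Summary of results}
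Our purpose is to give an elementary proof of their main result, which is Theorem~D of \cite{KI}. We state it in its stronger form, with precalibers.

\begin{mainthm}
\begin{enumerate}
\item For every infinite successor cardinal $\kappa$, there is a poset $\mathbb P$ with precaliber $\kappa$ such that $\mathbb P^\omega$ is not $\kappa$-cc.
\item Let $\theta,\chi<\kappa$ be infinite regular cardinals. If $\kappa$ is $({<}\chi)$-inaccessible and $\U(\kappa,\kappa,\theta,\chi)$ holds, then there is a $\chi$-directed closed poset $\mathbb P$ such that $\mathbb P^\tau$ has precaliber $\kappa$ for every $\tau<\min\{\chi,\theta\}$, while $\mathbb P^\theta$ is not $\kappa$-cc.
\end{enumerate}
\end{mainthm}

The difficulty lies in producing, in ZFC, the coloring that leads from (2) to (1). In \cite{KI}, the principle $\U(\lambda^+,\lambda^+,\omega,\cf(\lambda))$ is obtained by quoting Todorcevic's unboundedness theorem for the number-of-steps function $\rho_2$ \cite[Theorem~6.3.6]{T}. A generalization is proved in \cite[\S5]{KII} by induction on the color, where each stage passes to a subfamily along which the walks are one step longer.

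We observe that a bound on order types is all that is needed. By the Milner--Rado paradox \cite{MR}, each $\beta<\lambda^+$ is a union of sets $D_n(\beta)$ of order type at most $\lambda^n$. Among any $\lambda^+$ many sets of bounded order type, $\lambda^+$ many are pairwise disjoint above a fixed ordinal. It follows at once that \emph{every} choice of such decompositions gives a witness.

Both ingredients are classical, and we prove both. The second is the opening step of a standard proof of the $\Delta$-system lemma \cite[Chapter~II]{Ku}, and is close to the free set theorem of Erd\H{o}s and Specker \cite{ES}. The nearest precedent we know for our use of it is the treatment of locally small colorings in \cite[\S3]{KIII}. There the fibers are bounded in cardinality, and there are $\cf(\lambda)$ colors. Bounding the order type brings the number of colors down to $\omega$. The poset is that of \cite[\S3.1]{KI}, which follows Galvin \cite{G}, and we claim no novelty for it.

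As a supplement, we reprove the other three theorems stated in the introduction of \cite{KI}, keeping their letters.

\begin{thma}
Let $\theta,\chi<\kappa$ be infinite cardinals. Then $\U(\kappa,\kappa,\theta,\chi)$ follows from $\square(\kappa)$, and also from the existence of a non-reflecting stationary subset of $E^\kappa_{\ge\chi}$. In particular, $\U(\lambda^+,\lambda^+,\theta,\lambda)$ holds for all infinite regular $\theta\le\lambda$.
\end{thma}

\begin{thmb}
Let $\lambda$ be singular and let $\theta\le\lambda$ be an infinite cardinal. Then $\U(\lambda^+,\lambda^+,\theta,\cf(\lambda))$ holds in each of these cases:
\begin{enumerate}
\item $2^\lambda=\lambda^+$;
\item some family of fewer than $\cf(\lambda)$ stationary subsets of $\lambda^+$ has no common reflection point;
\item $\U(\lambda^+,2,\theta,2)$ has a closed witness;
\item $\cf(\theta)<\cf(\lambda)$ and $2^{\cf(\lambda)}<\lambda$;
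\item $\cf(\theta)=\cf(\lambda)$;
\item $\cf(\theta)=\omega$.
\end{enumerate}
\end{thmb}

\begin{thmc}
Let $\kappa$ be inaccessible and let $\theta,\chi<\kappa$ be infinite cardinals. If some stationary subset of $E^\kappa_{\ge\chi}$ reflects at no inaccessible, then $\U(\kappa,\kappa,\theta,\chi)$ holds.
\end{thmc}

The original proofs of Theorems B and C quote several club-guessing theorems, Shelah's theorem on diamond, and results of Eisworth and Shelah on club-guessing ideals. We replace these by one construction with Skolem hulls.

\subsection{Structure of the paper}
Sections \ref{prelim} and \ref{chain} contain the whole proof of the Main Theorem. Theorems A, B and C are proved in Section~\ref{closed}, on which the Main Theorem does not depend.

\subsection{Notation and conventions}
The letter $\kappa$ always stands for a regular uncountable cardinal. It is \emph{$({<}\chi)$-inaccessible} if $\nu^\tau<\kappa$ for all cardinals $\nu<\kappa$ and $\tau<\chi$. For $n<\omega$, the power $\lambda^n$ is an \emph{ordinal} power. For sets of ordinals, $a<b$ means that every member of $a$ is below every member of $b$; the expressions $\gamma<a$ and $a<\gamma$ are read similarly.

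Powers of posets have full support. A poset has \emph{precaliber $\kappa$} if every set of $\kappa$ many conditions has a subset of size $\kappa$ whose finite subsets all have lower bounds. Such a poset is $\kappa$-Knaster.

\section{Preliminary results}\label{prelim}

\begin{lemma}\label{tails}
Suppose that $\xi<\kappa$ and that $\langle F_s\mid s<\kappa\rangle$ is a sequence of subsets of $\kappa$, each of order type less than $\xi$. Then there are $\epsilon<\kappa$ and $I\in[\kappa]^\kappa$ such that $F_s\setminus\epsilon<F_t\setminus\epsilon$ for all $s<t$ in $I$.
\end{lemma}

\begin{proof}
Call an interval $[\epsilon,\gamma)$, with $\gamma<\kappa$, \emph{crowded} if $F_s$ meets it for all sufficiently large $s<\kappa$. There is no increasing sequence of $\xi$ disjoint crowded intervals, since a single $F_s$ would meet them all and so have order type at least $\xi$. As $\kappa$ is regular, it follows that there is $\epsilon<\kappa$ at which no crowded interval begins.

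Now choose the members of $I$ recursively. At each stage, the sets already chosen lie below some $\gamma<\kappa$. Since $[\epsilon,\gamma)$ is not crowded, there is an index $t$, above those already chosen, such that $F_t$ misses $[\epsilon,\gamma)$. Add $t$ to $I$.
\end{proof}

\begin{lemma}[Milner--Rado, \cite{MR}]\label{mr}
Let $\lambda$ be an infinite cardinal and $X$ a set of ordinals.
\begin{enumerate}
\item If $|X|\le\lambda$, then $X=\bigcup_{n<\omega}D_n(X)$ for some sets with $\otp(D_n(X))\le\lambda^n$.
\item If $X$ is the union of fewer than $\cf(\lambda)$ sets of order type less than $\lambda^n$, then $\otp(X)<\lambda^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\otp(X)$. If $|X|\le1$, let $D_n(X):=X$. Otherwise, cut $X$ into a sequence, of length at most $\lambda$, of consecutive pieces $X_j$ of smaller order type. (Use two pieces if $\otp(X)$ is a successor, and $\cf(\otp(X))$ pieces if not.) Let $D_0(X):=\emptyset$ and $D_{n+1}(X):=\bigcup_jD_n(X_j)$. The latter has order type at most $\lambda^n\cdot\lambda$.

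(2) We show by induction on $n$ that, if fewer than $\cf(\lambda)$ sets cover a set of type $\lambda^n$, then one of them meets it in type $\lambda^n$. This is trivial for $n=0$. A set of type $\lambda^{n+1}$ consists of $\lambda$ consecutive blocks of type $\lambda^n$. Each block is met in type $\lambda^n$ by one of the covering sets, and the same set must do this for $\lambda$ many blocks.
\end{proof}

\section{Strong chain conditions}\label{chain}

\begin{thm}\label{omega}
$\U(\lambda^+,\lambda^+,\omega,\cf(\lambda))$ holds for every infinite cardinal $\lambda$.
\end{thm}

\begin{proof}
Decompose each $\beta<\lambda^+$ as in Lemma~\ref{mr}(1), and for $\alpha<\beta$ let
\[c(\alpha,\beta):=\min\{n<\omega\mid\alpha\in D_n(\beta)\}.\]
Given $n<\omega$ and pairwise disjoint sets $a_s\in[\lambda^+]^{<\cf(\lambda)}$ for $s<\lambda^+$, put
\[F_s:=a_s\cup\bigcup\{D_m(\beta)\mid\beta\in a_s,\ m\le n\}.\]
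By Lemma~\ref{mr}(2), $\otp(F_s)<\lambda^{n+1}$. Take $\epsilon$ and $I$ from Lemma~\ref{tails}, and discard from $I$ the at most $\lambda$ indices $s$ for which $a_s$ meets $\epsilon$. For $s<t$ in $I$, we have $a_s\s F_s\setminus\epsilon$, so $a_s<a_t$ and $a_s\cap F_t=\emptyset$. Hence $c>n$ on $a_s\times a_t$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{omega}, Clause~(1) follows from Clause~(2) with $\theta=\chi=\omega$. For Clause~(2), let $c$ witness $\U(\kappa,\kappa,\theta,\chi)$, and let
\[\mathbb P:=\{(i,x)\mid i<\theta,\ x\in[\kappa]^{<\chi},\ c>i\text{ on }[x]^2\},\]
where $(i,x)\le(j,y)$ iff $i=j$ and $x\supseteq y$. Taking unions shows that $\mathbb P$ is $\chi$-directed closed. The conditions $\langle(i,\{\alpha\})\mid i<\theta\rangle$, for $\alpha<\kappa$, form an antichain in $\mathbb P^\theta$, because those indexed by $\alpha<\beta$ are incompatible at coordinate $c(\alpha,\beta)$.

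Let $\tau<\min\{\chi,\theta\}$, and let $p_s=\langle(i_s^k,x_s^k)\mid k<\tau\rangle$, for $s<\kappa$, be distinct members of $\mathbb P^\tau$. The sets $x_s:=\bigcup_{k<\tau}x_s^k$ have order type less than $\chi$, so Lemma~\ref{tails} gives $\epsilon$ and $I$ for them. As $\kappa$ is $({<}\chi)$-inaccessible, we may shrink $I$ so that $\langle(i_s^k,x_s^k\cap\epsilon)\mid k<\tau\rangle$ and $|x_s\setminus\epsilon|$ do not depend on $s\in I$. The tails $x_s\setminus\epsilon$ are then nonempty, since the $p_s$ are distinct. Let $i:=\sup_{k<\tau}i_s^k<\theta$. By the choice of $c$, we may shrink $I$ again so that $c>i$ on $(x_s\setminus\epsilon)\times(x_t\setminus\epsilon)$ for all $s<t$ in $I$.

For each $k$, two members of $\bigcup_{s\in I}x_s^k$ either lie in a single $x_s^k$ or lie in different tails. In both cases their color exceeds $i_s^k$. So any finitely many of the $p_s$, for $s\in I$, have a lower bound, obtained by taking unions in each coordinate.
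\end{proof}

\begin{remark}\label{cofinality}
Let $\lambda$ be singular, and let $\langle\lambda_j\mid j<\cf(\lambda)\rangle$ be an increasing sequence of infinite cardinals cofinal in $\lambda$. Write each $\beta<\lambda^+$ as a union of sets $D_j(\beta)$ of size at most $\lambda_j$. The sets $F_s$ in the proof of Theorem~\ref{omega} then have size less than $\lambda$, so the same proof gives $\U(\lambda^+,\lambda^+,\cf(\lambda),\cf(\lambda))$.
\end{remark}

\section{Closed colorings}\label{closed}

We turn to Theorems A, B and C. Here $\theta,\chi<\kappa$ are infinite cardinals, and inaccessible means weakly inaccessible. Composing with a continuous increasing cofinal map turns a witness to $\U(\kappa,\kappa,\cf(\theta),\chi)$ into a witness to $\U(\kappa,\kappa,\theta,\chi)$. Thus Clauses (5) and (6) of Theorem~B are already proved, and \emph{we assume that $\theta$ is regular}, except in Lemma~\ref{colorings}, which gives Clause~(3).

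A coloring $c$ is \emph{closed} if $\{\alpha<\beta\mid c(\alpha,\beta)\le i\}$ is closed in $\beta$ for all $\beta$ and $i$. We write $E^\kappa_\tau$ for the set of ordinals below $\kappa$ of cofinality $\tau$, and similarly $E^\kappa_{\ge\tau}$. We write $\acc(C)$ for the set of members of $C$ that are limit points of $C$. The set of \emph{reflection points} of $S\s\kappa$ is
\[\Tr(S):=\{\xi<\kappa\mid\cf(\xi)>\omega\text{ and }S\cap\xi\text{ is stationary in }\xi\}.\]
Recall that $\Tr(\Tr(S))\s\Tr(S)$, and that every limit $\xi\in\kappa\setminus\Tr(S)$ has a club $C$ of type $\cf(\xi)$ with $\acc(C)\cap S=\emptyset$. A \emph{$C$-sequence} $\langle C_\xi\mid\xi<\kappa\rangle$ has $C_{\xi+1}=\{\xi\}$, and $C_\xi$ club in $\xi$ for limit $\xi$. We use Fodor's lemma and Solovay's theorem that every stationary subset of $\kappa$ splits into $\kappa$ stationary sets.

\subsection{Preliminaries}
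This subsection is a condensed version of arguments from \cite[\S\S4.1--4.3]{KI}. It starts with the one standard fact about walks \cite{T} that we need.

\begin{lemma}\label{walk}
Given a $C$-sequence and $\beta<\kappa$, one can assign to each limit $\delta\le\beta$ ordinals $f_\beta(\delta)<\delta\le\ell_\beta(\delta)$ such that:
\begin{enumerate}
\item $\delta=\ell_\beta(\delta)$ or $\delta\in\acc(C_{\ell_\beta(\delta)})$;
\item for each $\alpha<\beta$, the set $\{\ell_\beta(\delta)\mid f_\beta(\delta)<\alpha\le\delta\}$ is finite;
\item if $\gamma\in(f_\beta(\delta),\delta)$ is a limit ordinal and $C_{\ell_\beta(\delta)}$ meets $(f_\beta(\gamma),\gamma)$, then $\gamma\in\acc(C_{\ell_\beta(\delta)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk to $\alpha$ starts at $\beta$ and steps from $\xi>\alpha$ to $\min(C_\xi\setminus\alpha)$, so it reaches $\alpha$ in finitely many steps. Let $\ell_\beta(\delta)$ be the first term $\xi$ of the walk to $\delta$ with $\sup(C_\xi\cap\delta)=\delta$. Let $f_\beta(\delta)$ be the maximum of $\sup(C_\eta\cap\delta)$ over the earlier terms $\eta$, or $0$ if there are none. Then (1) holds.

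If $f_\beta(\delta)<\alpha\le\delta$, then none of these $C_\eta$ meets $[\alpha,\delta)$, so the walks to $\alpha$ and to $\delta$ agree as far as $\ell_\beta(\delta)$. This gives (2). In (3), each $C_\eta\cap\gamma$ is moreover bounded in $\gamma$. If $C_{\ell_\beta(\delta)}\cap\gamma$ were also bounded in $\gamma$, then its supremum would be at most $f_\beta(\gamma)$, contrary to the hypothesis.
\end{proof}

Fix a coloring $c$, a color $i$, and a pairwise disjoint family $\mathcal A\s[\kappa]^{\chi'}$ of size $\kappa$, where $\chi'<\chi$. Call a limit ordinal $\gamma$ \emph{good} if $\cf(\gamma)>\chi'$ and there is $a\in\mathcal A$ above $\gamma$ such that, for each $\beta\in a$, we have $c(\alpha,\beta)>i$ for all sufficiently large $\alpha<\gamma$.

\begin{lemma}\label{good}
If the set of good ordinals is stationary for all $i$ and $\mathcal A$, then $c$ witnesses $\U(\kappa,\kappa,\theta,\chi)$.
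\end{lemma}

\begin{proof}
For each good $\gamma$, choose a corresponding $a_\gamma$. Since $\cf(\gamma)>|a_\gamma|$, there is $\epsilon<\gamma$ with $c>i$ on $(\epsilon,\gamma)\times a_\gamma$. By Fodor's lemma, one $\epsilon$ works for $\kappa$ many $\gamma$. Thin these out so that $a_\gamma<\gamma'$ whenever $\gamma<\gamma'$. Then $a_\gamma\s(\epsilon,\gamma')$, so $c>i$ on $a_\gamma\times a_{\gamma'}$.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that, for some $C$-sequence, $h:\kappa\to\theta$ is bounded below $\theta$ on each $\acc(C_\xi)$. Suppose also that $\{\delta<\kappa\mid h(\delta)>i,\ \cf(\delta)>\chi'\}$ is stationary for all $i<\theta$ and $\chi'<\chi$. Then $\U(\kappa,\kappa,\theta,\chi)$ has a closed witness.
\end{lemma}

\begin{proof}
Let $c(\alpha,\beta):=\sup\{h(\delta)\mid\delta\le\beta\text{ limit},\ f_\beta(\delta)<\alpha\le\delta\}$. This is below $\theta$ by Lemma~\ref{walk}(1) and (2). We have $c(\alpha,\beta)>i$ iff $\alpha$ lies in one of the open sets $(f_\beta(\delta),\delta]$ with $h(\delta)>i$. So $c$ is closed, and every limit $\delta$ with $h(\delta)>i$ and $\cf(\delta)>\chi'$ is good.
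\end{proof}

\begin{cor}\label{nonreflecting}
If $S\s E^\kappa_{\ge\chi}$ is stationary and $\Tr(S)\cap E^\kappa_{\ge\theta}$ is not, then $\U(\kappa,\kappa,\theta,\chi)$ has a closed witness.
\end{cor}

\begin{proof}
Intersecting $S$ with a club, assume that $\Tr(S)\cap E^\kappa_{\ge\theta}=\emptyset$. Choose each $C_\xi$ of type $\cf(\xi)$, with $\acc(C_\xi)\cap S=\emptyset$ if $\cf(\xi)\ge\theta$. Apply Lemma~\ref{bounded} to a function $h$ that vanishes off $S$ and takes each value on a stationary subset of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The corollary handles non-reflecting sets, including $E^{\lambda^+}_\lambda$ for regular $\lambda$. For $\square(\kappa)$, we argue as in \cite[Lemma~3.2]{R}. The principle provides a $C$-sequence such that $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma\in\acc(C_\delta)$, but no club $C\s\kappa$ satisfies $C_\gamma=C\cap\gamma$ for all $\gamma\in\acc(C)$. For limit $\delta>\epsilon$, let $g_\epsilon(\delta):=\min(C_\delta\setminus\epsilon)$.

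For each infinite regular $\tau\le\chi$, there is $\epsilon$ such that $g_\epsilon$ is unbounded on $D\cap E^\kappa_\tau$ for every club $D$. Otherwise, choose for each $\epsilon$ a club $D_\epsilon$ and a bound $\eta_\epsilon<\kappa$. Let $X$ be the set of points of $E^\kappa_\tau$ that lie in the diagonal intersection of the $D_\epsilon$ and are closed under $\epsilon\mapsto\eta_\epsilon$. Then $\gamma\in\acc(C_\delta)$ for all $\gamma<\delta$ in $X$, so $\bigcup_{\delta\in X}C_\delta$ is a club of the forbidden kind.

As $g_\epsilon(\delta)$ is nondecreasing in $\epsilon$, one $\epsilon$ works for all these $\tau$. By Fodor's lemma, for each $\tau$ there are $\kappa$ many values that $g_\epsilon$ takes on a stationary subset of $E^\kappa_\tau$. Pick such values $\eta_{\tau,i}$ for $i<\theta$, distinct for distinct pairs $(\tau,i)$, and pick $\varphi:\kappa\to\theta$ with $\varphi(\eta_{\tau,i})=i$. Let $h$ be $\varphi\circ g_\epsilon$ where this is defined, and $0$ elsewhere. By coherence, $h$ takes at most two values on each $\acc(C_\xi)$, so Lemma~\ref{bounded} applies.
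\end{proof}

\subsection{A construction from Skolem hulls}
We treat two settings together.
\begin{itemize}
\item[(I)] $\kappa=\lambda^+$ with $\lambda$ singular, $\chi=\sigma=\cf(\lambda)$, and $S=\kappa\setminus\lambda$.
\item[(II)] $\kappa$ is inaccessible, $\sigma\in[\chi,\kappa)$ is regular, and $S\s E^\kappa_\sigma$ is a stationary set of singular cardinals that reflects at no inaccessible.
\end{itemize}
In both, $|\delta|$ is a singular cardinal of cofinality $\sigma$ for every $\delta\in S$. From now on, $\mu$ ranges over cardinals in $[\sigma,\kappa)$.

Fix a well-ordering $\lhd$ of $H(\kappa^+)$. For countable $p\s H(\kappa^+)$ and $\beta<\kappa$, let $N^p_\mu(\beta)$ be the Skolem hull of $p\cup(\mu+1)\cup\{S,\beta\}$ in $(H(\kappa^+),\in,\lhd)$, and let
\[Z^p_\mu(\beta):=\{\gamma\le\beta\mid\gamma\in N^p_\mu(\beta),\ \cf(\gamma)>\mu\}.\]
Call $\Gamma\s\kappa$ \emph{$p$-null} if there is a club $E\s\kappa$ such that, for every $\delta\in S$,
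\[\Gamma\cap E\cap Z^p_\mu(\delta)=\emptyset\quad\text{for all sufficiently large }\mu<|\delta|.\]
This definition is modeled on Shelah's club-guessing ideals \cite[Chapter~III]{Sh}. The next lemma is a weak form of the off-center guessing of Eisworth and Shelah \cite{EiSh,Ei}, and uses Shelah's idea of iterating counterexamples until a sequence of ordinals stabilizes.

\begin{lemma}\label{guess}
There is a countable $p$ for which $\kappa$ is not $p$-null.
\end{lemma}

\begin{proof}
Otherwise, for $j<\omega_1$, recursively choose a club $E_j$ witnessing that $\kappa$ is $p_j$-null, where $p_j:=\{E_k\mid k<j\}$. Whenever $\mu^+<\kappa$, pick $\alpha_\mu\in\bigcap_{j<\omega_1}E_j$ of cofinality $\mu^+$. Take $\delta\in S$ such that $\alpha_\mu<\delta$ for all $\mu<|\delta|$. Of any $\omega_1$-sequence of ordinals below $|\delta|$, infinitely many terms have a common bound below $|\delta|$. So there are $\mu<|\delta|$ and an infinite $J\s\omega_1$ with $E_j\cap Z^{p_j}_\mu(\delta)=\emptyset$ for all $j\in J$.

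Let $\gamma_j\le\delta$ be the least ordinal of $N^{p_j}_\mu(\delta)$ that is at least $\alpha_\mu$. If $\cf(\gamma_j)\le\mu$, then $\gamma_j>\alpha_\mu$ and this hull contains a cofinal subset of $\gamma_j$, contradicting minimality. Hence $\gamma_j\in Z^{p_j}_\mu(\delta)$. The hulls increase with $j$, so the $\gamma_j$ are nonincreasing, and $\gamma_j=\gamma_k$ for some $j<k$ in $J$. The ordinal $\max(E_j\cap(\gamma_k+1))$ belongs to $N^{p_k}_\mu(\delta)$ and lies in $[\alpha_\mu,\gamma_k]$, so it equals $\gamma_k$. Thus $\gamma_j\in E_j$, a contradiction.
\end{proof}

Fix such a $p$ and drop it from the notation. A set is \emph{positive} if it is not null, and \emph{almost all} means all outside a null set. Let $Y_\beta:=\bigcup_\mu Z_\mu(\beta)$.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item The null sets form a proper $\sigma$-complete ideal containing the nonstationary sets. It is closed under increasing unions of every regular length $\tau<\kappa$ other than $\sigma$.
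\item $\Tr(Y_\beta)=\emptyset$ for all $\beta<\kappa$.
\item If $\Gamma$ is positive and $E$ is a club, then there is $\delta<\kappa$ such that, for every $a\in[\kappa]^{<\sigma}$ above $\delta$, some $\gamma\le\delta$ lies in $\Gamma\cap E\cap\bigcap_{\beta\in a}Y_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the claims about unions, intersect the witnessing clubs and fix $\delta\in S$. Each of the given null sets has a threshold below $|\delta|$, as in the definition. Fewer than $\sigma$ thresholds have a common bound below $|\delta|$. If $\tau>\sigma$ is regular, then $\tau$ many of any $\tau$ thresholds have such a bound, which suffices for an increasing union.

(2) Let $\langle\gamma_j\mid j<\nu\rangle$ enumerate a club in an ordinal of uncountable cofinality $\nu$. If $j$ is a limit and $\gamma_j\in Z_\mu(\beta)$, then $\mu<\cf(\gamma_j)\le j$. So if $\gamma_j\in Y_\beta$ for stationarily many $j$, then Fodor's lemma gives $\mu<\nu$ with $|Z_\mu(\beta)|\ge\nu$. But $|N_\mu(\beta)|=\mu$.

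(3) Choose $\delta\in S$ such that $\Gamma\cap E$ meets $Z_\mu(\delta)$ for cofinally many $\mu<|\delta|$. If $\beta>\delta$ and $\delta\in N_\mu(\beta)$, then $Z_\mu(\delta)\s Y_\beta$. Since $|a|<\sigma=\cf(|\delta|)$, it is therefore enough to show, for each $\beta>\delta$, that $\delta$ belongs to the elementary submodel $N:=\bigcup_{\mu<|\delta|}N_\mu(\beta)$. Note that $|\delta|\s N$.

In setting (I), $N$ contains a surjection from $\lambda$ onto $\beta$, so $\delta\in N$. In setting (II), suppose that $\delta\notin N$, and let $\xi\le\beta$ be the least ordinal of $N$ above $\delta$. Then $N\cap\xi=\delta$. The ordinal $\xi$ is regular, for otherwise $\cf(\xi)<\delta$ and $N$ would contain a cofinal subset of $\xi$. Every club in $\xi$ that belongs to $N$ contains $\delta$, so $\xi\in\Tr(S)$ by elementarity. As $S$ consists of cardinals, $\xi$ is inaccessible, a contradiction.
\end{proof}

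The two colorings below are adapted from \cite[\S4.4]{KI}.

\begin{lemma}\label{colorings}
For any infinite cardinal $\theta<\kappa$, each of the following implies $\U(\kappa,\kappa,\theta,\chi)$:
\begin{enumerate}
\item there are $\theta$ pairwise disjoint positive sets;
\item $\U(\kappa,2,\theta,2)$ has a closed witness.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\beta$ separately, use Lemma~\ref{ideal}(2) to choose a $C$-sequence with every $\acc(C_\xi)$ disjoint from $Y_\beta$, and apply Lemma~\ref{walk}. Then $\ell_\beta$ is the identity on $Y_\beta$, so
\[W(\alpha,\beta):=\{\gamma\in Y_\beta\mid f_\beta(\gamma)<\alpha\le\gamma\}\]
is finite. Each $\gamma\in Y_\beta$ has cofinality above $\sigma$, and belongs to $W(\alpha,\beta)$ for all sufficiently large $\alpha<\gamma$. In both cases, we verify the hypothesis of Lemma~\ref{good} for given $i$ and $\mathcal A$.

(1) Take $h:\kappa\to\theta$ with all fibers positive, and let $c(\alpha,\beta):=\sup h[W(\alpha,\beta)]$. Lemma~\ref{ideal}(3), applied to $h^{-1}\{i+1\}$, gives a good ordinal in every club.

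(2) Let $d$ be the closed witness, and let
\[c(\alpha,\beta):=\sup\{d(\eta,\gamma)\mid\eta<\gamma\text{ both in }W(\alpha,\beta)\}.\]
Lemma~\ref{ideal}(3) and Fodor's lemma give a stationary set $\Gamma$, an ordinal $\epsilon<\kappa$, and for each $\gamma\in\Gamma$ a set $a_\gamma\in\mathcal A$ above $\gamma$, such that $\gamma\in Y_\beta$ and $f_\beta(\gamma)\le\epsilon$ for all $\beta\in a_\gamma$. By the choice of $d$, for all but boundedly many $\zeta\in\Gamma$ there is $\gamma_\zeta\in\Gamma$ above $\zeta$ with $d(\zeta,\gamma_\zeta)>i$. By closedness and Fodor's lemma, we may increase $\epsilon$ so that, for unboundedly many $\zeta$, we have $d(\eta,\gamma_\zeta)>i$ for all $\eta\in(\epsilon,\zeta)$.

Given a club $E$, obtain $\delta$ by applying Lemma~\ref{ideal}(3) to $\kappa$ and $E\setminus(\epsilon+1)$. Choose $\zeta>\delta$ as above, and let $\gamma:=\gamma_\zeta$. There is $\eta\in E\cap(\epsilon,\delta]$ that lies in $Y_\beta$ for every $\beta\in a_\gamma$. For each such $\beta$ and all sufficiently large $\alpha<\eta$, both $\eta$ and $\gamma$ are in $W(\alpha,\beta)$, so $c(\alpha,\beta)\ge d(\eta,\gamma)>i$. Thus $\eta$ is good.
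\end{proof}

Our last lemma stands in for the results of Eisworth \cite{Ei} and Shelah \cite[Chapter~III]{Sh} used in \cite{KI}. Like them, it derives reflection from indecomposability, an idea that goes back to Prikry and Silver (see \cite{P}).

\begin{lemma}\label{reflection}
Suppose that $\U(\kappa,\kappa,\theta,\chi)$ fails, and let $R:=E^\kappa_{\ge\theta}\setminus E^\kappa_\sigma$.
\begin{enumerate}
\item If $\delta\in R$ and $g:\kappa\to\delta$, then there is $\eta<\delta$ with $g(\beta)\le\eta$ for almost all $\beta$.
\item Given a $C$-sequence and stationary sets $S_k\s\kappa$ for $k<\nu$, where $\nu<\kappa$, there are $\epsilon'<\kappa$ and stationary sets $T_k\s\Tr(S_k)$ such that, for all $\gamma<\delta$ in $\bigcup_kT_k$, almost all $\beta$ satisfy
\[\gamma\in\acc(C_{\ell_\beta(\delta)})\quad\text{and}\quad\min(C_{\ell_\beta(\delta)})<\epsilon'.\]
\end{enumerate}
\end{lemma}

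\begin{proof}
(1) Otherwise, by Lemma~\ref{ideal}(1), for each $\eta<\delta$ there is $\eta'<\delta$ such that the preimage of $(\eta,\eta']$ is positive. As $\cf(\delta)\ge\theta$, we obtain $\theta$ disjoint positive sets, contrary to Lemma~\ref{colorings}(1).

(2) By Corollary~\ref{nonreflecting}, with $\omega$ in place of $\chi$, and Lemma~\ref{colorings}(2), the set $\Tr(X)\cap E^\kappa_{\ge\theta}$ is stationary whenever $X$ is. Hence so is $\Tr(X)\cap R$. Indeed, this is clear if $X':=\Tr(X)\cap E^\kappa_\sigma$ is nonstationary, and otherwise it follows from $\Tr(X')\cap E^\kappa_{\ge\theta}\s\Tr(X)\cap R$.

Start with $T_k:=\Tr(S_k)\cap R$. For each $\delta\in T_k$, apply (1) to $\beta\mapsto f_\beta(\delta)$, which is defined for almost all $\beta$. By Fodor's lemma, we may shrink each $T_k$ and find one $\epsilon<\kappa$ such that every $\delta\in\bigcup_kT_k$ exceeds $\epsilon$ and satisfies $f_\beta(\delta)\le\epsilon$ for almost all $\beta$. Repeat this with $\beta\mapsto\min(C_{\ell_\beta(\delta)}\setminus(\epsilon+1))$. After shrinking again, we get $\epsilon'<\kappa$ such that every remaining $\delta$ exceeds $\epsilon'$, and $C_{\ell_\beta(\delta)}$ meets $(\epsilon,\epsilon')$ for almost all $\beta$.

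If $\gamma<\delta$ both remain, then for almost all $\beta$ we have $f_\beta(\delta)\le\epsilon<\gamma$, and $C_{\ell_\beta(\delta)}$ meets $(\epsilon,\epsilon')\s(f_\beta(\gamma),\gamma)$. Now use Lemma~\ref{walk}(3).
\end{proof}

\subsection{Successors of singular cardinals}

\begin{proof}[Proof of Theorem~B]
Work in setting (I). Clause~(3) is Lemma~\ref{colorings}(2), so Clauses (1), (2) and (4) remain.

(1) Since $\kappa^\sigma=\kappa$, there is an enumeration $\langle x_\delta\mid\delta<\kappa\rangle$ of $[\kappa]^\sigma$ that lists each set cofinally often. Take the $\lhd$-least one, so that $x_\delta\s N_\mu(\delta)$ for all $\delta$ and $\mu$. For each infinite regular $\tau<\lambda$, split $E^\kappa_\tau$ into $\theta$ stationary sets, and let $\Gamma_i$ be the union of the $i^{\mathrm{th}}$ pieces. Given a club $E$, choose $x\in[\Gamma_i\cap E]^\sigma$ whose members have cofinalities unbounded in $\lambda$, and $\delta\in S$ above $x$ with $x_\delta=x$. Then $x$ meets $Z_\mu(\delta)$ for every $\mu<\lambda$. So each $\Gamma_i$ is positive, and Lemma~\ref{colorings}(1) applies.

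(2) Let $S_k$, for $k<\nu<\sigma$, be stationary sets with no common reflection point. Choose a $C$-sequence in which each $\acc(C_\xi)$ misses some $\Tr(S_k)$. If the conclusion fails, take the sets $T_k$ from Lemma~\ref{reflection}(2). Pick $\gamma_k\in T_k$ for each $k$, and $\delta\in T_0$ above them all. By $\sigma$-completeness, there is $\beta$ such that $\acc(C_{\ell_\beta(\delta)})$ contains every $\gamma_k$, a contradiction.

(4) Fix an increasing sequence $\langle\lambda_j\mid j<\sigma\rangle$ cofinal in $\lambda$, and let $j(\gamma)$ be the least $j$ with $\cf(\gamma)\le\lambda_j$. By Lemma~\ref{colorings}(1), it suffices to find $\varphi:\sigma\to\theta$ such that all $\theta$ fibers of $\gamma\mapsto\varphi(j(\gamma))$ are positive. Suppose that each $\varphi$ has a null fiber. Since $2^\sigma<\kappa$, one club $E$ witnesses this for all $\varphi$.

As $\kappa$ is positive, there are $\delta\in S$, an increasing sequence $\langle\mu_t\mid t<\sigma\rangle$ cofinal in $\lambda$, and points $\gamma_t\in E\cap Z_{\mu_t}(\delta)$. Since $\cf(\gamma_t)>\mu_t$, we may pass to a subsequence on which the $j(\gamma_t)$ are distinct. Choose $\varphi$ so that $t\mapsto\varphi(j(\gamma_t))$ takes every value cofinally often. This contradicts the choice of $E$.
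\end{proof}

\subsection{Inaccessible cardinals}

\begin{proof}[Proof of Theorem~C]
We may assume that the given stationary set $S$ consists of cardinals, so that $\Tr(S)$ contains no regular cardinal. A set of regular cardinals reflects at no singular ordinal. Hence the regular members of $S$ form a non-reflecting set, and if it is stationary, then Theorem~A applies. Otherwise, Fodor's lemma lets us shrink $S$ so that we are in setting (II).

Choose a $C$-sequence with $\acc(C_\xi)\cap\Tr(S)=\emptyset$ for regular $\xi$, and $|C_\xi|<\min(C_\xi)$ for singular limit $\xi$. Suppose that the conclusion fails, and apply Lemma~\ref{reflection}(2) to $S$ alone to get $\epsilon'$ and $T\s\Tr(S)$. Choose a limit point $\eta\in R$ of $T$ with $\cf(\eta)>\epsilon'$, and $\delta\in T$ above $\eta$.

For almost all $\beta$, the club $C_{\ell_\beta(\delta)}$ accumulates at $\min(T)$ and has its minimum below $\epsilon'$. For these $\beta$, the ordinal $\ell_\beta(\delta)$ is singular, so $|C_{\ell_\beta(\delta)}|<\epsilon'$ and $\sup(C_{\ell_\beta(\delta)}\cap\eta)<\eta$. By Lemma~\ref{reflection}(1), a single $\eta'<\eta$ bounds this supremum for almost all $\beta$. But any $\gamma\in T\cap(\eta',\eta)$ belongs to $C_{\ell_\beta(\delta)}$ for almost all $\beta$, a contradiction.
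\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The proof of Theorem~\ref{omega} applies to $\rho_2$ itself. If every $C_\xi$ has order type at most $\lambda$, then induction on $n$ shows that the ordinals reached from $\beta$ by walks of exactly $n$ steps form a set of order type at most $\lambda^n$. So the fibers of $\rho_2$ are one choice of Milner--Rado decompositions.
\item As in \cite{KI}, all the witnesses can be taken to be closed. Those of Lemma~\ref{colorings} already are, since the sets $(f_\beta(\gamma),\gamma]$ are open. In Theorem~\ref{omega} and Remark~\ref{cofinality}, replace each piece of the decomposition of $\beta$ by its closure in $\beta$. This raises its order type by at most one, and the proof is unchanged.
\item The proof of Theorem~B(1) uses only $\lambda^{\cf(\lambda)}=\lambda^+$.
\end{enumerate}

\end{document}
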